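\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Kt}{\widetilde{K}}
\newcommand{\tht}{\tilde{\theta}}

\begin{document}

\title{\bf On the convergence of the extended Ricci flow for inversive distance circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ge and Jiang proved that the combinatorial Ricci flow of inversive distance circle packings can be continued through degenerate triangles, and that it converges exponentially fast whenever a packing with the target curvature exists. In this paper, we give a short self-contained proof. It uses the trace and determinant of a $3\times3$ matrix with zero diagonal, the intermediate value theorem, and one differential inequality. It needs no energy functional and no description of the space of metrics.
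\end{abstract}

\section{Introduction}

Circle patterns with prescribed intersection angles were a tool in Thurston's study of hyperbolic three-manifolds \cite{T}. Chow and Luo \cite{CL} showed that they can be found by a combinatorial version of the surface Ricci flow. Bowers and Stephenson \cite{BS} enlarged the class of patterns by letting neighboring circles separate, with inversive distance taking the place of the angle. These packings are locally rigid by Guo \cite{Guo} and globally rigid by Luo \cite{Luo}. Their Ricci flow, written down in \cite{Z}, may flatten a triangle in finite time. Ge and Jiang \cite{GJ} continued the flow past such times and proved that it still converges. We give a simpler proof of their theorem.

Let $M$ be a closed connected surface, triangulated by $\mathcal{T}=\{V,E,F\}$ with $V=\{1,\dots,N\}$. We identify functions on $V$ with vectors in $\R^N$, and write $\one$ for the vector whose entries are all $1$. If each face is given the shape of a Euclidean triangle, with angle $\theta_i^{jk}$ at the vertex $i$ of $\{ijk\}$, the discrete Gaussian curvature is
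\begin{equation}\label{K}
K_i=2\pi-\sum_{\{ijk\}\in F}\theta_i^{jk}.
\end{equation}
The angles of a face add up to $\pi$ and $3|F|=2|E|$, so
\begin{equation}\label{GB}
\sum_{i=1}^N K_i=2\pi N-\pi|F|=2\pi\chi(M).
\end{equation}
The average curvature is therefore $K_{av}=2\pi\chi(M)/N$. For Thurston's patterns, Chow and Luo proved that the radii, moving by $r_i'=(K_{av}-K_i)r_i$, converge exponentially fast if a pattern of constant curvature exists.

The proof for inversive distance packings in \cite{GJ} rests on a convex potential of the kind introduced by Colin de Verdi\`ere \cite{CdV}. It has four parts.
\begin{enumerate}
\item[(i)] The radii for which a face is nondegenerate form a simply connected set \cite{Guo}.
\item[(ii)] On this set the Jacobian of the angles is symmetric and negative semi-definite, with rank two \cite{Guo}.
\item[(iii)] The resulting potential has a $C^1$ convex extension to all radii, by Luo's theory \cite{Luo}, which develops an idea of Bobenko, Pinkall and Springborn \cite{BPS}.
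\item[(iv)] The extended potential is proper modulo scaling. Hence the flow approaches the equilibrium along a sequence of times, and linear stability gives the rate.
\end{enumerate}
The simplest earlier treatment of (i) and (ii) known to us is Xu's \cite{Xu2}. He describes the degenerate radii by solving a quadratic inequality, and replaces Guo's estimates by a continuity argument on a six-dimensional space of radii and weights, which he shows to be connected. Parts (iii) and (iv) remain in his later work on the flow \cite{Xu3}.

We prove (ii) directly, and we do not need (i), (iii) or (iv). The Jacobian is a positive multiple of $GS$, where $G$ is the Gram matrix of the sides and $S$ is the derivative of the logarithmic lengths. This factorization and the symmetry of $GS$ are due to Guo, who went on to estimate the sum and product of the nonzero eigenvalues of $GS$. Xu used $\det S>0$ to find the rank; see also \cite{DG} for the geometry of the determinant. Our observation is that $S$ itself is self-adjoint with respect to $G$, so that its zero diagonal decides the sign (Lemma \ref{lem-J}). A second observation carries this sign across degenerate triangles, wherever they lie (Lemma \ref{lem-line}). The distance to the equilibrium is then a Lyapunov function, as is standard for monotone operators \cite{Br}.

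Section \ref{sec-def} states the theorems of Ge and Jiang, and Section \ref{sec-const} contains the whole proof. Section \ref{sec-presc} treats prescribed curvature. Section \ref{sec-range}, which is independent of the proof, recovers their inequalities for the range of the curvature map. Apart from calculus and linear algebra, the only result we quote is Peano's existence theorem.

\section{Inversive distance metrics and their flow}\label{sec-def}

Fix inversive distances $I:E\to[0,+\infty)$. Radii $r\in\R^N_{>0}$ determine the edge lengths
\begin{equation}\label{length}
l_{ij}=\sqrt{r_i^2+r_j^2+2I_{ij}r_ir_j}.
\end{equation}
We call $r$ a metric if the strict triangle inequalities hold in every face. The metrics form an open set $\Omega$. We use the coordinates $u_i=\ln r_i$, in which this set is written $\ln\Omega$. The curvature $K$ is a smooth function on $\ln\Omega$, and the normalized Ricci flow is
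\begin{equation}\label{flow}
u'(t)=K_{av}\one-K(u(t)),\qquad u(0)\in\ln\Omega.
\end{equation}

Angles are extended to all radii as in \cite{BPS,Luo,GJ}. Let $\Lambda(c)$ equal $\arccos c$ for $|c|\le1$, $\pi$ for $c\le-1$, and $0$ for $c\ge1$. Put
\begin{equation}\label{angle}
\tht_i^{jk}=\Lambda\left(\frac{l_{ij}^2+l_{ik}^2-l_{jk}^2}{2l_{ij}l_{ik}}\right).
\end{equation}
This is a continuous function of $u\in\R^N$. In a nondegenerate face it is the usual angle. If $l_{jk}\ge l_{ij}+l_{ik}$, the extended angles at $i,j,k$ are $\pi,0,0$. Replacing $\theta$ by $\tht$ in (\ref{K}) gives a bounded continuous map $\Kt:\R^N\to\R^N$, which equals $K$ on $\ln\Omega$ and still satisfies (\ref{GB}). Both $\Kt$ and $\ln\Omega$ are invariant under scaling, that is, under $u\mapsto u+a\one$. The extended flow is
\begin{equation}\label{extflow}
u'(t)=K_{av}\one-\Kt(u(t)),\qquad u(0)\in\R^N.
\end{equation}

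The next two statements contain Theorems 2.2, 2.3 and 3.12 of \cite{GJ}. The uniqueness assertion is from \cite{Xu3}; see also \cite{GH}.

\begin{theorem}\label{thm-exist}
Let $I\ge0$. For every initial value, the extended flow (\ref{extflow}) has a unique solution on $[0,+\infty)$. If $u(0)\in\ln\Omega$, this solution extends the maximal solution of (\ref{flow}).
\end{theorem}

\begin{theorem}\label{thm-conv}
Let $I\ge0$, and suppose that $\bar u\in\ln\Omega$ has constant curvature. Let $u(t)$ be any solution of (\ref{extflow}), and scale $\bar u$ so that $\sum_i\bar u_i=\sum_iu_i(0)$. Then there is $c>0$ such that
\[
|u(t)-\bar u|\le e^{-ct}\,|u(0)-\bar u|\qquad\text{for all }t\ge0.
\]
In particular, the radii converge exponentially fast to a metric of constant curvature.
\end{theorem}

\section{Flow the metric to constant curvature}\label{sec-const}

We start with one face $\{123\}$. Here $u\in\R^3$ and $\{i,j,k\}=\{1,2,3\}$. We write $l_i=l_{jk}$, and $\theta=(\theta_1,\theta_2,\theta_3)^T$ for the angles.

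\begin{lemma}\label{lem-J}
If the triangle is nondegenerate, then $J=\partial\theta/\partial u$ satisfies $x^TJx<0$ for every $x\in\R^3\setminus\R\one$, and $J\one=0$.
\end{lemma}

\begin{proof}
Let $A$ be the area, and let $e_1,e_2,e_3\in\R^2$ be the side vectors, with $|e_i|=l_i$ and $e_1+e_2+e_3=0$. Their Gram matrix $G$ has entries $G_{ii}=l_i^2$ and $G_{jk}=-l_jl_k\cos\theta_i$, and its rows sum to zero. Differentiating the law of cosines gives
\[
2A\,d\theta_i=G_{ii}\,d\ln l_i-(G_{jj}+G_{jk})\,d\ln l_j-(G_{kk}+G_{jk})\,d\ln l_k=\sum_{m=1}^3G_{im}\,d\ln l_m.
\]
Thus $2AJ=GS$, where $S=(\partial\ln l_i/\partial u_j)$. By (\ref{length}),
\[
S_{ii}=0,\qquad S_{ij}=\frac{r_j^2+I_{jk}r_jr_k}{l_i^2}=\frac12+\frac{r_j^2-r_k^2}{2l_i^2}.
\]
The first expression shows that $S_{ij}>0$. The second shows that $S\one=\one$, whence $J\one=0$. The matrix $GS$ is symmetric, because
\[
2(GS)_{ij}=G_{ii}+r_j^2-r_k^2+G_{ik}\Big(1+\frac{r_j^2-r_i^2}{G_{kk}}\Big)
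=-G_{ij}-r_k^2-\frac{r_i^2G_{ik}+r_j^2G_{jk}}{G_{kk}}.
\]

Now $x^TGx=|\sum_ix_ie_i|^2$ vanishes only for $x\in\R\one$. So $G$ is an inner product on the plane $\R^3/\R\one$, and $S$ induces an operator $S_0$ on this plane which is self-adjoint for $G$. Passing to the quotient removes the eigenvalue $1$ of $S$. Hence
\[
\operatorname{tr}S_0=\operatorname{tr}S-1=-1,\qquad
\det S_0=\det S=S_{12}S_{23}S_{31}+S_{13}S_{21}S_{32}>0.
\]
The two real eigenvalues of $S_0$ are therefore negative, which means that $x^TGSx<0$ for $x\notin\R\one$.
\end{proof}

\begin{lemma}\label{lem-line}
For all $u,x\in\R^3$, the function $g(s)=x\cdot\tht(u+sx)$ is nonincreasing on $\R$.
\end{lemma}

\begin{proof}
If $x\in\R\one$, then $g$ is constant. Otherwise, suppose that $a<b$ and $g(a)<g(b)$. Choose $y\in(g(a),g(b))$ different from $\pi x_1,\pi x_2,\pi x_3$. Since $g$ is continuous, there is a last $s\in[a,b)$ with $g(s)=y$, and $g>y$ on $(s,b]$. At a degenerate triangle, $g$ takes one of the three excluded values. So the triangle at $u+sx$ is nondegenerate, and $g'(s)=x^TJx<0$ by Lemma \ref{lem-J}. This contradicts $g>y$ on $(s,b]$.
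\end{proof}

We now return to the whole surface.

\begin{proposition}\label{prop-mono}
For all $u,v\in\R^N$,
\begin{equation}\label{mono}
(u-v)\cdot\big(\Kt(u)-\Kt(v)\big)\ge0.
\end{equation}
Moreover, for each $\bar u\in\ln\Omega$ there are $\lambda,\delta>0$ such that
\begin{equation}\label{strong}
x\cdot\big(\Kt(\bar u+x)-K(\bar u)\big)\ge\lambda|x|\min\{|x|,\delta\}\qquad\text{for all }x\perp\one.
\end{equation}
\end{proposition}

\begin{proof}
Let a subscript $f$ denote restriction to the face $f$. For $v,x\in\R^N$,
\begin{equation}\label{sum}
x\cdot\Kt(v+sx)=2\pi\sum_{i\in V}x_i-\sum_{f\in F}x_f\cdot\tht_f(v_f+sx_f).
\end{equation}
By Lemma \ref{lem-line}, this is nondecreasing in $s$. Taking $x=u-v$ and comparing $s=0$ with $s=1$ gives (\ref{mono}).

For $v\in\ln\Omega$, the derivative of (\ref{sum}) at $s=0$ is $x^TDK(v)x=-\sum_fx_f^TJ_fx_f$. By Lemma \ref{lem-J}, it is positive unless $x$ is constant on every face, that is, unless $x\in\R\one$, since $M$ is connected. Choose $\delta>0$ so that the closed ball $B$ of radius $\delta$ about $\bar u$ lies in $\ln\Omega$. By compactness, there is $\lambda>0$ with $\xi^TDK(v)\xi\ge\lambda$ for all $v\in B$ and all unit vectors $\xi\perp\one$. For such a $\xi$, the function
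\[
h(s)=\xi\cdot\big(\Kt(\bar u+s\xi)-K(\bar u)\big)
\]
is nondecreasing, vanishes at $0$, and has $h'\ge\lambda$ on $[0,\delta]$. So $h(s)\ge\lambda\min\{s,\delta\}$ for $s\ge0$, which is (\ref{strong}) for $x=s\xi$.
\end{proof}

In the next two proofs, $\bar K$ stands for $K_{av}\one$. We never use that its entries are equal.

\begin{proof}[Proof of Theorem \ref{thm-exist}]
The vector field $\bar K-\Kt$ is continuous and bounded on $\R^N$, so Peano's theorem gives a solution on $[0,+\infty)$. Any two solutions satisfy
\[
\frac{d}{dt}|u-v|^2=-2(u-v)\cdot\big(\Kt(u)-\Kt(v)\big)\le0
\]
by (\ref{mono}), which proves uniqueness. A solution of (\ref{flow}) also solves (\ref{extflow}), so it agrees with this solution as long as it exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-conv}]
We have $\bar K=K(\bar u)$. Put $x(t)=u(t)-\bar u$. By (\ref{GB}), $\sum_ix_i(t)$ is constant, so $x(t)\perp\one$ for all $t$. Then (\ref{strong}) gives
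\[
\frac{d}{dt}|x|^2=-2x\cdot\big(\Kt(\bar u+x)-K(\bar u)\big)\le-2\lambda|x|\min\{|x|,\delta\}.
\]
In particular $|x(t)|\le|x(0)|$, and therefore $\min\{|x|,\delta\}\ge\delta|x|/(\delta+|x(0)|)$. It follows that
\[
\frac{d}{dt}|x|^2\le-2c|x|^2,\qquad c=\frac{\lambda\delta}{\delta+|x(0)|}.
\]
Integrating proves the estimate. The radii $e^{u_i(t)}$ converge at the same rate, since $u(t)$ is bounded.
\end{proof}

\begin{remark}
The hypothesis $I\ge0$ served only to make the lengths and $\det S$ positive. So the proof also covers the wider setting of \cite{Xu1,Xu2,Xu3}, where $I>-1$ and $\gamma_i=I_{jk}+I_{ij}I_{ik}\ge0$ at every corner of every face. There $l_{ij}^2\ge2(1+I_{ij})r_ir_j>0$, and expanding the determinant as in \cite{Xu2} gives
\[
\frac{(l_1l_2l_3)^2}{r_1r_2r_3}\det S=2r_1r_2r_3(1+I_{12})(1+I_{13})(1+I_{23})+\sum_{i=1}^3\gamma_ir_i(r_j-r_k)^2>0.
\]
\end{remark}

\section{Flow the metric to prescribed curvature}\label{sec-presc}

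A vector $\bar K\in\R^N$ is called admissible if it belongs to $K(\Omega)$. We first recover the rigidity theorem of Guo and Luo, in the stronger form of \cite[Theorem 4.2]{GJ}.

\begin{theorem}\label{thm-rigid}
If $\bar u\in\ln\Omega$, $u\in\R^N$ and $\Kt(u)=K(\bar u)$, then $u-\bar u\in\R\one$.
\end{theorem}

\begin{proof}
Scale $u$ so that $x=u-\bar u$ is orthogonal to $\one$. Then (\ref{strong}) forces $x=0$.
\end{proof}

\begin{theorem}\label{thm-presc}
Let $I\ge0$ and $\bar K\in\R^N$, and consider the flow $u'=\bar K-\Kt(u)$ with any initial value $u(0)\in\R^N$.
\begin{enumerate}
\item[(1)] It has a unique solution on $[0,+\infty)$. If $u(0)\in\ln\Omega$, this extends the maximal solution of $u'=\bar K-K(u)$.
\item[(2)] If $u(t)\to u^*$, then $\Kt(u^*)=\bar K$. In that case, $\bar K$ is admissible if and only if $u^*\in\ln\Omega$.
\item[(3)] If $\bar K=K(\bar u)$ with $\bar u\in\ln\Omega$, scaled so that $\sum_i\bar u_i=\sum_iu_i(0)$, then $u(t)\to\bar u$ exponentially fast.
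\end{enumerate}
\end{theorem}

\begin{proof}
The last two proofs of Section \ref{sec-const} are, word for word, proofs of (1) and (3). In (2), $u'(t)$ tends to $\bar K-\Kt(u^*)$, and this limit must vanish because $u(t)$ converges. The equivalence then follows from Theorem \ref{thm-rigid}.
\end{proof}

\begin{remark}
The condition $u^*\in\ln\Omega$ in (2) is left implicit in \cite[Theorem 4.3]{GJ}, and it cannot be dropped. If $I_{jk}>1$, the face $\{ijk\}$ degenerates for small $r_i$, so there is a point $u^*\notin\ln\Omega$. For $\bar K=\Kt(u^*)$ the constant solution $u^*$ converges, although $\bar K$ is not admissible.
\end{remark}

\section{Restrictions on $K(\Omega)$}\label{sec-range}

Ge and Jiang also proved that admissible curvatures satisfy inequalities of Andreev--Thurston type \cite[Theorems 5.4 and 5.8]{GJ}. We keep their counting argument, which follows \cite{MR}, and shorten the angle estimate behind it. For $W\subset V$, let $F_W$ be the subcomplex spanned by $W$. Let $Lk(W)$ be the set of pairs $(e,v)$ which span a face, where $v\in W$ and the edge $e$ has no endpoint in $W$.

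\begin{theorem}
Let $I\ge0$. For every $u\in\R^N$ and every nonempty proper subset $W\subset V$,
\[
\sum_{i\in W}\Kt_i(u)\ge2\pi\chi(F_W)-\sum_{(e,v)\in Lk(W)}\big(\pi-\Lambda(I_e)\big).
\]
The inequality is strict if $u\in\ln\Omega$.
\end{theorem}

\begin{proof}
Since $l_{ij}\ge r_j$ and $l_{ik}\ge r_k$, the argument of $\Lambda$ in (\ref{angle}) satisfies
\[
\frac{r_i^2+I_{ij}r_ir_j+I_{ik}r_ir_k-I_{jk}r_jr_k}{l_{ij}l_{ik}}>-I_{jk}.
\]
Hence $\tht_i^{jk}\le\Lambda(-I_{jk})=\pi-\Lambda(I_{jk})$, strictly if the face is nondegenerate.

Let $n_m$ be the number of faces with exactly $m$ vertices in $W$. The complex $F_W$ has $(n_2+3n_3)/2$ edges, so $2\chi(F_W)=2|W|-n_2-n_3$. Now add the angles at the vertices of $W$. A face with $m=1$ corresponds to a pair $(e,v)\in Lk(W)$ and contributes at most $\pi-\Lambda(I_e)$. A face with $m=2$ or $3$ contributes at most $\pi$. This gives the inequality. For $u\in\ln\Omega$, the bounds for $m=1$ and $m=2$ are strict, and $n_1+n_2>0$ because $M$ is connected.
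\end{proof}

\end{document}
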